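\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\WFR}{\operatorname{WFR}}
\newcommand{\DiffLip}{\Gamma_{\operatorname{Lip}}}
\newcommand{\dS}{d_{\mathcal S_{\operatorname{Lip}}}}

\title[The SRNF distance is the WFR distance]{A Short Proof that the Square Root Normal Field Distance is an Unbalanced Transport Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bauer, Hartman and Klassen showed that the square root normal field (SRNF) distance between two piecewise linear surfaces equals the Wasserstein-Fisher-Rao (WFR) distance between their area measures. We give a short proof. By moving finitely many points we make every face of one surface overlap every face of the other. Any semi-coupling can then be approximated by redistributing area inside the individual faces. The argument needs no extension or approximation theorem for homeomorphisms, and it shows that smooth reparametrizations isotopic to the identity suffice.
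\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This article concerns an identity between a distance from elastic shape analysis and a distance from unbalanced optimal transport. It is the main theorem of~\cite{BHK}, and our purpose is to simplify its proof. We first recall where the identity comes from and how it has been proved.

\subsection*{Background:}
The square root normal field of a parametrized surface, introduced by Jermyn, Kurtek, Klassen and Srivastava~\cite{JKKS}, is the unit normal weighted by the square root of the area element. The SRNF shape distance is the infimum of the $L^2$ distance between two such fields over all reparametrizations. It can vanish on distinct shapes~\cite{KM}. The Wasserstein-Fisher-Rao distance~\cite{CPSV1,KMV,LMS} compares measures whose total masses may differ. It can be written as an infimum over pairs of measures called semi-couplings~\cite{CPSV2}.

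Bauer, Hartman and Klassen~\cite{BHK} proved that for piecewise linear (PL) surfaces the first distance equals the second, evaluated on the area measures. Their proof begins by replacing bi-Lipschitz reparametrizations with PL ones, using a continuity lemma for the group action and a density argument in $W^{1,2}$. To realize a given semi-coupling, they cut all faces into triangles of prescribed areas, shrink these triangles, and match them by maps with constant Jacobian. These maps are extended to a PL homeomorphism of the whole surface, which rests on the topology of surfaces with holes. One limit removes the shrinking, and another handles semi-couplings with zero entries.

The same authors later extended the identity to all Lipschitz surfaces~\cite{HBK}. That paper gives a direct approach to the lower bound for the SRNF distance, but it obtains the upper bound from the PL theorem. For curves the identity fails in general; Cristinelli and Iglesias~\cite{CI} recently proved it for convex loops. We know of no earlier proof of the upper bound for surfaces other than the one in~\cite{BHK}.

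\subsection*{Contributions:}
We prove the theorem of~\cite{BHK} for every compact connected oriented parameter surface, with or without boundary, see Theorem~\ref{thm:main}. The idea is that the global part of the reparametrization can be chosen once, without looking at the semi-coupling or at any area. It only has to make each face of one surface \emph{meet} each face of the other, and for this it is enough to move finitely many points (Lemma~\ref{lem:meet}). What remains takes place inside single faces. There the normal is constant, so the problem is scalar and is solved by one flow (Lemma~\ref{lem:face}). This removes the passage to PL reparametrizations, the subdivision of faces, the extension of maps over the surface, and the separate treatment of zero entries.

The tools are classical: Lemma~\ref{lem:meet} is a case of the multiple transitivity of diffeomorphism groups~\cite{Milnor,MV}, and Lemma~\ref{lem:face} uses Moser's trick~\cite{Moser}, whose consequences for vector-valued half-densities also appear in~\cite{KhM}. We include both arguments; the new point is their combination. The matrix description of a semi-coupling comes from~\cite{BHK}. The semi-coupling in Lemma~\ref{lem:lower} and the limiting argument in Corollary~\ref{cor:L2} come from~\cite{HBK}.

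\section{Semi-couplings and the Wasserstein-Fisher-Rao distance}
In this section we define the WFR distance and bound it by the $L^2$ distance. Throughout the article, $M$ is a compact, connected, oriented, smooth Riemannian surface, possibly with boundary. Its interior is $M^\circ$ and its area form is $dx$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product on $M$.

\subsection{The transport problem}
Let $\mu,\nu$ be finite Borel measures on $S^2$.

\begin{definition}[WFR distance~\cite{CPSV2,BHK}]
A \emph{semi-coupling} of $\mu$ and $\nu$ is a pair $(\pi_0,\pi_1)$ of finite Borel measures on $S^2\times S^2$ such that $\pi_0$ has first marginal $\mu$ and $\pi_1$ has second marginal $\nu$. Write $\pi_0=g_0\lambda$ and $\pi_1=g_1\lambda$ for a finite measure $\lambda$. Then
\[
\WFR(\mu,\nu)^2=\inf_{(\pi_0,\pi_1)}\int\big|\sqrt{g_0}\,u-\sqrt{g_1}\,v\big|^2\,d\lambda(u,v).
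\]
\end{definition}

The measure $\sqrt{\pi_0\pi_1}:=\sqrt{g_0g_1}\,\lambda$ does not depend on $\lambda$. Expanding the square gives
\begin{equation}\label{eq:wfr}
\WFR(\mu,\nu)^2=\mu(S^2)+\nu(S^2)-2\sup_{(\pi_0,\pi_1)}\int u\cdot v\;d\sqrt{\pi_0\pi_1}.
\end{equation}

\begin{remark}\label{rem:plus}
The supremum in~\eqref{eq:wfr} is unchanged if $u\cdot v$ is replaced by its positive part $(u\cdot v)_+$. Indeed, move the parts of $\pi_0$ and $\pi_1$ lying in $\{u\cdot v\le0\}$ to the diagonal, by $(u,v)\mapsto(u,u)$ and $(u,v)\mapsto(v,v)$ respectively. The result is a semi-coupling carried by $\{u\cdot v>0\}$, and on this set neither measure has decreased.
\end{remark}

\subsection{Area measures and the lower bound}
For $q\in L^2(M,\R^3)$ let $\bar q=q/|q|$, with any fixed value in $S^2$ where $q=0$. The \emph{area measure} of $q$ is the push-forward
\[
\mu_q=\bar q_\#\big(|q|^2dx\big).
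\]
Its total mass is $\|q\|^2$. In~\cite{BHK} it is also denoted by $\psi(q)$.

\begin{lemma}[cf.~\cite{HBK}]\label{lem:lower}
For all $p,q\in L^2(M,\R^3)$ we have $\WFR(\mu_p,\mu_q)\le\|p-q\|$.
\end{lemma}

\begin{proof}
Let $\pi_0$, $\pi_1$ and $\sigma$ be the images of $|p|^2dx$, $|q|^2dx$ and $|p||q|\,dx$ under the map $(\bar p,\bar q):M\to S^2\times S^2$. Then $(\pi_0,\pi_1)$ is a semi-coupling of $\mu_p$ and $\mu_q$. For $t>0$, the inequality $2|p||q|\le t|p|^2+t^{-1}|q|^2$ gives $2\sigma\le t\pi_0+t^{-1}\pi_1$. Passing to densities and taking the infimum over rational $t$, we get $\sigma\le\sqrt{\pi_0\pi_1}$. Hence
\[
\langle p,q\rangle=\int u\cdot v\;d\sigma\le\int(u\cdot v)_+\,d\sqrt{\pi_0\pi_1}.
\]
By~\eqref{eq:wfr} and Remark~\ref{rem:plus}, $\WFR(\mu_p,\mu_q)^2\le\|p\|^2+\|q\|^2-2\langle p,q\rangle$.
\end{proof}

\section{The SRNF shape distance as a transport distance}
We now recall the shape distance, prove the identity for PL surfaces, and deduce the version for Lipschitz surfaces.

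\subsection{Surfaces and their reparametrizations}
Let $f:M\to\R^3$ be Lipschitz, with injective differential almost everywhere. Its SRNF is $q_f=\sqrt{a_f}\,n_f$, where $n_f$ is the oriented unit normal and $a_f\,dx$ is the induced area element. Let $\DiffLip(M)$ be the group of orientation preserving bi-Lipschitz homeomorphisms of $M$. It acts linearly from the right on scalar and vector-valued $L^2$ functions by
\[
q*\gamma=\sqrt{\det D\gamma}\;(q\circ\gamma).
\]
The chain rule and the change of variables formula give
\begin{equation}\label{eq:inv}
q_{f\circ\gamma}=q_f*\gamma,\qquad \|q*\gamma\|=\|q\|,\qquad \mu_{q*\gamma}=\mu_q .
\end{equation}
The SRNF shape distance is
\[
\dS([f_1],[f_2])=\inf_{\gamma\in\DiffLip(M)}\|q_{f_1}-q_{f_2}*\gamma\|.
\]

Our proof works equally well for smaller groups. For an open set $U\subset M^\circ$, let $\Gamma_c(U)$ be the group generated by the flows of smooth time-dependent vector fields with compact support in $U$. Its elements fix every point outside $U$. Fix any group $\Gamma$ with
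\[
\Gamma_c(M^\circ)\subset\Gamma\subset\DiffLip(M),\qquad\text{and put}\qquad d(p,q)=\inf_{\gamma\in\Gamma}\|p-q*\gamma\|.
\]
Since $\Gamma$ acts by isometries, $d$ is a pseudometric on $L^2(M,\R^3)$ that depends only on the orbits of its arguments.

\begin{definition}[Polyhedral fields]
We call $p\in L^2(M,\R^3)$ \emph{polyhedral} if $p=\sum_{i=1}^m\alpha_iu_i$, where $u_i\in S^2$, the function $\alpha_i\ge0$ vanishes outside $U_i$, and $U_1,\dots,U_m$ are disjoint connected open subsets of $M^\circ$. We omit zero terms, and call $U_i$ the \emph{faces}, $u_i$ the \emph{normals} and $a_i=\|\alpha_i\|^2>0$ the \emph{areas} of $p$. The normals need not be distinct.
\end{definition}

Such a field has area measure $\mu_p=\sum_ia_i\delta_{u_i}$. For $\gamma\in\DiffLip(M)$ the field $p*\gamma$ is polyhedral, with faces $\gamma^{-1}(U_i)$ and the same normals and areas. The SRNF of a PL surface is polyhedral, because the open triangles cover $M$ up to a null set and the normal is constant on each of them.

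\subsection{The identity for PL surfaces}
The second assertion below is the main theorem of~\cite{BHK}. It follows from the first by taking $\Gamma=\DiffLip(M)$.

\begin{theorem}\label{thm:main}
If $p$ and $q$ are polyhedral, then $d(p,q)=\WFR(\mu_p,\mu_q)$. In particular, if $f_1$ and $f_2$ parametrize PL surfaces, then
\[
\dS([f_1],[f_2])=\WFR(\mu_{q_{f_1}},\mu_{q_{f_2}}).
\]
\end{theorem}

The proof uses two lemmas. The first brings all pairs of faces into contact.

\begin{lemma}\label{lem:meet}
Let $U_1,\dots,U_m$ and $V_1,\dots,V_n$ be nonempty open subsets of $M^\circ$. There is $\gamma\in\Gamma_c(M^\circ)$ such that $U_i\cap\gamma^{-1}(V_j)\ne\emptyset$ for all $i,j$.
\end{lemma}

\begin{proof}
If $O\subset M^\circ$ is open and connected, then $\Gamma_c(O)$ is transitive on $O$. Indeed, its orbits are open, since flows of cut-off constant vector fields in a chart carry a point to all nearby points.

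Choose $2mn$ distinct points $x_{ij}\in U_i$ and $y_{ij}\in V_j$. A connected surface stays connected when finitely many points are removed. So for each $(i,j)$ some element of $\Gamma_c(M^\circ)$ sends $x_{ij}$ to $y_{ij}$ and fixes the other $2mn-2$ points. The composition $\gamma$ of these elements satisfies $\gamma(x_{ij})=y_{ij}$ for all $i,j$.
\end{proof}

The second says that the distribution of area within a face does not matter. We use the textbook fact that a smooth compactly supported $2$-form with integral zero on a connected oriented surface without boundary is the differential of a smooth compactly supported $1$-form~\cite[Theorem~17.30]{Lee}.

\begin{lemma}\label{lem:face}
If two polyhedral fields $p,p'$ have the same faces, normals and areas, then $d(p,p')=0$.
\end{lemma}

\begin{proof}
Diffeomorphisms supported in different faces act independently, so it suffices to treat one face $U$. We must show that $\inf_{\gamma\in\Gamma_c(U)}\|\alpha-\beta*\gamma\|=0$ whenever $\alpha,\beta\in L^2(U)$ are nonnegative and $\|\alpha\|=\|\beta\|>0$. As the action is isometric, we may approximate and rescale, and so assume that $\alpha,\beta\in C_c^\infty(U)$.

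Then $(\alpha^2-\beta^2)\,dx=\mathrm d\eta$ for a $1$-form $\eta$ with compact support in $U$. Fix $\varepsilon>0$. For $t\in[0,1]$ define an area form $\omega_t$ and a vector field $X_t$ on $M$ by
\[
\omega_t=\big((1-t)\alpha^2+t\beta^2+\varepsilon^2\big)\,dx,\qquad \iota_{X_t}\omega_t=\eta.
\]
The flow $\gamma_t$ of $X_t$ lies in $\Gamma_c(U)$, and Cartan's formula gives $\partial_t(\gamma_t^*\omega_t)=\gamma_t^*(\mathrm d\eta+\partial_t\omega_t)=0$. Thus $\gamma_1^*\omega_1=\omega_0$, which means
\[
\sqrt{\beta^2+\varepsilon^2}*\gamma_1=\sqrt{\alpha^2+\varepsilon^2}.
\]
Since $0\le\sqrt{s^2+\varepsilon^2}-s\le\varepsilon$ for $s\ge0$, we obtain $\|\alpha-\beta*\gamma_1\|\le2\varepsilon\sqrt{\operatorname{area}(M)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lower} and~\eqref{eq:inv} give $\WFR(\mu_p,\mu_q)\le\|p-q*\gamma\|$ for every $\gamma\in\Gamma$. It remains to prove that $d(p,q)\le\WFR(\mu_p,\mu_q)$. Let $U_i,u_i,a_i$ $(1\le i\le m)$ and $V_j,v_j,b_j$ $(1\le j\le n)$ be the faces, normals and areas of $p$ and $q$.

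\smallskip
\noindent\textbf{Step 1. (Making the faces meet)}
Replace $q$ by $q*\gamma$, with $\gamma$ from Lemma~\ref{lem:meet}. Now every $U_i$ meets every $V_j$. Choose small, pairwise disjoint discs
\[
D_{ij}\subset U_i\cap V_j,\qquad D_{i0}\subset U_i,\qquad D_{0j}\subset V_j .
\]
Their indicator functions, normalized in $L^2$, form an orthonormal family $e_{ij},e_{i0},e_{0j}$.

\smallskip
\noindent\textbf{Step 2. (Reading off the masses)}
Let $(\pi_0,\pi_1)$ be any semi-coupling of $\mu_p$ and $\mu_q$. For $i,j\ge1$ put
\[
A_{ij}=w_{ij}\,\pi_0\{(u_i,v_j)\},\qquad B_{ij}=w_{ij}\,\pi_1\{(u_i,v_j)\},\qquad
w_{ij}=\frac{a_i}{\mu_p\{u_i\}}\,\frac{b_j}{\mu_q\{v_j\}} .
\]
The weights only account for repeated normals: they sum to $1$ over all $(i,j)$ with a given value of $(u_i,v_j)$. The marginal conditions show that
\[
A_{i0}:=a_i-\sum_{j\ge1}A_{ij}\ge0,\qquad B_{0j}:=b_j-\sum_{i\ge1}B_{ij}\ge0.
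\]
They also show that $\sqrt{\pi_0\pi_1}$, being absolutely continuous with respect to both $\pi_0$ and $\pi_1$, is carried by the points $(u_i,v_j)$.

\smallskip
\noindent\textbf{Step 3. (Placing the masses on the discs)}
Define
\[
p'=\sum_{i=1}^m\sum_{j=0}^n\sqrt{A_{ij}}\;e_{ij}\,u_i,\qquad
q'=\sum_{j=1}^n\sum_{i=0}^m\sqrt{B_{ij}}\;e_{ij}\,v_j .
\]
These fields have the same faces, normals and areas as $p$ and $q$, respectively. So $d(p,p')=d(q,q')=0$ by Lemma~\ref{lem:face}. By orthonormality and Step~2,
\begin{align*}
d(p,q)^2\le\|p'-q'\|^2&=\sum_ia_i+\sum_jb_j-2\sum_{i,j\ge1}\sqrt{A_{ij}B_{ij}}\;u_i\cdot v_j\\
&=\mu_p(S^2)+\mu_q(S^2)-2\int u\cdot v\;d\sqrt{\pi_0\pi_1}.
\end{align*}
By~\eqref{eq:wfr}, the infimum of the last line over all semi-couplings is $\WFR(\mu_p,\mu_q)^2$.
\end{proof}

\begin{remark}
The dimension of $M$ matters only in Lemma~\ref{lem:meet}, through the fact that a finite set cannot disconnect a surface. This is the difference between curves and surfaces that is pointed out in~\cite{CI}.
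\end{remark}

\subsection{The identity for Lipschitz surfaces}
The extension in~\cite{HBK} follows by continuity, as it does there, and we obtain it for every group $\Gamma$ as above. Here, and only here, we use a theorem from transport theory: $\WFR$ is a metric on the finite Borel measures on $S^2$, see~\cite[Theorem~3.7]{CPSV2} and~\cite[Section~7]{LMS}. The result of~\cite{CPSV2} applies to the cost with $(u\cdot v)_+$ in place of $u\cdot v$, which defines the same distance by Remark~\ref{rem:plus}.

\begin{corollary}\label{cor:L2}
For all $p,q\in L^2(M,\R^3)$ we have $d(p,q)=\WFR(\mu_p,\mu_q)$. In particular, the SRNF shape distance between Lipschitz surfaces does not change if one only allows smooth reparametrizations that are isotopic to the identity and fix a neighborhood of $\partial M$ pointwise.
\end{corollary}

\begin{proof}
Both sides are $1$-Lipschitz in each of $p$ and $q$, by the triangle inequalities and Lemma~\ref{lem:lower}. They agree on polyhedral fields. These are dense in $L^2(M,\R^3)$, since they include every field that is constant on the open triangles of some triangulation. For the last assertion, note that the right-hand side does not depend on $\Gamma$.
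\end{proof}

\section{Conclusion}
Once every face of one surface meets every face of the other, the two halves of a semi-coupling have a direct meaning. The matrix $A$ says how the faces of the first surface share their area among the overlaps, and $B$ says the same for the second surface. The two choices are independent because each surface can be reparametrized inside its own faces. This accounts for the identity between the SRNF and WFR distances. The equivalence of smooth and bi-Lipschitz reparametrizations, treated separately in~\cite{BHK}, comes out as a consequence. The corresponding auxiliary statement about PL reparametrizations is neither used nor reproved here.

\smallskip
\noindent\textbf{Open Questions:} The proof gives no useful bound on the distortion of the maps it produces. It would be interesting to know how the smallest bi-Lipschitz constant of an $\varepsilon$-optimal reparametrization depends on $\varepsilon$ and on the two meshes.

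\begin{thebibliography}{99}

\bibitem{BHK}
Martin Bauer, Emmanuel Hartman, and Eric Klassen.
\newblock The square root normal field distance and unbalanced optimal transport.
\newblock {\em Applied Mathematics \& Optimization}, 85, 2022. arXiv:2105.06510.

\bibitem{CPSV1}
L{\'e}na{\"i}c Chizat, Gabriel Peyr{\'e}, Bernhard Schmitzer, and Fran{\c{c}}ois-Xavier Vialard.
\newblock An interpolating distance between optimal transport and {F}isher--{R}ao metrics.
\newblock {\em Foundations of Computational Mathematics}, 18(1):1--44, 2018.

\bibitem{CPSV2}
L{\'e}na{\"i}c Chizat, Gabriel Peyr{\'e}, Bernhard Schmitzer, and Fran{\c{c}}ois-Xavier Vialard.
\newblock Unbalanced optimal transport: Dynamic and {K}antorovich formulations.
\newblock {\em Journal of Functional Analysis}, 274(11):3090--3123, 2018. Numbering as in arXiv:1508.05216.

\bibitem{CI}
Giacomo Cristinelli and Jos{\'e}~A. Iglesias.
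\newblock Towards sparse optimization over convex loops: Equivalence of square root velocity distance and {W}asserstein-{F}isher-{R}ao.
\newblock arXiv:2603.22009, 2026.

\bibitem{HBK}
Emmanuel Hartman, Martin Bauer, and Eric Klassen.
\newblock Square root normal fields for {L}ipschitz surfaces and the {W}asserstein {F}isher {R}ao metric.
\newblock {\em SIAM Journal on Mathematical Analysis}, 56, 2024. arXiv:2301.00284.

\bibitem{JKKS}
Ian~H. Jermyn, Sebastian Kurtek, Eric Klassen, and Anuj Srivastava.
\newblock Elastic shape matching of parameterized surfaces using square root normal fields.
\newblock In {\em European Conference on Computer Vision}, pages 804--817. Springer, 2012.

\bibitem{KhM}
Boris Khesin and Klas Modin.
\newblock Riemannian geometry of vector and matrix optimal transport.
\newblock arXiv:2510.02039, 2025.

\bibitem{KM}
Eric Klassen and Peter~W. Michor.
\newblock Closed surfaces with different shapes that are indistinguishable by the {SRNF}.
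\newblock {\em Archivum Mathematicum}, 56(2):107--114, 2020.

\bibitem{KMV}
Stanislav Kondratyev, L{\'e}onard Monsaingeon, and Dmitry Vorotnikov.
\newblock A new optimal transport distance on the space of finite {R}adon measures.
\newblock {\em Advances in Differential Equations}, 21(11/12):1117--1164, 2016.

\bibitem{Lee}
John~M. Lee.
\newblock {\em Introduction to Smooth Manifolds}.
\newblock Second edition, Springer, 2013.

\bibitem{LMS}
Matthias Liero, Alexander Mielke, and Giuseppe Savar{\'e}.
\newblock Optimal entropy-transport problems and a new {H}ellinger--{K}antorovich distance between positive measures.
\newblock {\em Inventiones Mathematicae}, 211(3):969--1117, 2018.

\bibitem{MV}
Peter~W. Michor and Cornelia Vizman.
\newblock $n$-transitivity of certain diffeomorphism groups.
\newblock {\em Acta Mathematica Universitatis Comenianae}, 63:221--225, 1994.

\bibitem{Milnor}
John~W. Milnor.
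\newblock {\em Topology from the Differentiable Viewpoint}.
\newblock University Press of Virginia, 1965.

\bibitem{Moser}
J{\"u}rgen Moser.
\newblock On the volume elements on a manifold.
\newblock {\em Transactions of the American Mathematical Society}, 120:286--294, 1965.

\end{thebibliography}

\end{document}
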